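# The exact pressure of relativistic and dense Hopfield networks in the high-storage regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve, at every load and noise level, the associative networks with Boolean patterns and cost function $-N\mathcal F(\sum_\mu m_\mu^2)$. The class includes every continuous nondecreasing $\mathcal F$ of polynomial growth, and in particular the relativistic Hopfield model. The quenched pressure is given by a Parisi-type formula, with no assumption of replica symmetry. It follows from a computation of the microcanonical entropy of the Hopfield model. We then prove that the predicted surface of ergodicity breaking is exact for concave $\mathcal F$. At small load we show that the entropy is not concave and locate the retrieval transition of the relativistic network. Near this transition the network has equilibrium states that the classical network has at no temperature.

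## 1 Introduction

The statistical mechanics of associative memories goes back to Hopfield [1] and to Amit, Gutfreund and Sompolinsky [2]. The classical cost function is proportional to the sum $X=\sum_\mu m_\mu^2$ of the squared Mattis magnetizations. Replacing $X/2$ by a nonlinear function $\mathcal F(X)$ introduces interactions of higher order. The main example is the relativistic network of [3], which was solved rigorously at low storage in [4].

Agliari, Alemanno, Barra and Fachechi [5] studied this network at high storage, with $P\sim\alpha N$ patterns. Assuming replica symmetry and a single retrieved pattern, they derived an expression for the quenched pressure. They also predicted the surface of ergodicity breaking and proposed analogous formulas for general $\mathcal F$.

For the classical network much more is now known. Talagrand [6] had treated the high-temperature region. Camilli, Contucci and Mingione [7] announced a formula for Gaussian patterns, and Barra and Durante [8] proved that the thermodynamic limit exists for Boolean patterns. Ali, Boursier, Chen, Ho, Issa and Mourrat [9] then identified this limit at all loads and temperatures.

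These results do not determine the nonlinear networks. The classical pressure is the Legendre transform of the entropy at fixed $X$, so it fixes only the concave envelope of that entropy. A concave $\mathcal F$, such as the relativistic one, can select states lying below the envelope. This mechanism is familiar from the theory of inequivalent ensembles [10], and was studied for a spherical spin glass with nonlinear energy in [11]. Here we compute the entropy itself, and we show that the relativistic network does select such states.

Our one deep input is the solution in [9] of an auxiliary Ising–spherical model. We also adapt from [8, 9] the device of retaining finitely many Boolean patterns and making the others Gaussian. Our differentiability argument follows Panchenko [12]. The passage from differentiability to entropy is a variant of the Gärtner–Ellis method; see [13] for its use with Mattis interactions.

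The paper is organized as follows. Sec. 2 recalls the result of [9], and Sec. 3 introduces the networks. Sec. 4 computes the entropy and the pressure (Theorem 1). Sec. 5 treats ergodicity breaking (Theorem 2), and Sec. 6 treats retrieval at small load (Theorem 3). Sec. 7 concludes. Appendix A compares Boolean and Gaussian patterns.

## 2 The classical Hopfield network and its spherical counterpart

**Definition 1.** Let $P/N\to\alpha\in(0,\infty)$. Let $\xi$ be a $P\times N$ matrix of independent uniform signs, whose rows $\xi^\mu$ are the patterns. For $\sigma\in\{-1,1\}^N$ set
$$m_\mu(\sigma)=\frac{\xi^\mu\cdot\sigma}N,\qquad X(\sigma)=\sum_{\mu=1}^Pm_\mu(\sigma)^2 .$$

We write $G$ for a matrix of independent standard Gaussians of the same size. By the standard net bound, there is a constant $L_0$ such that the operator norms satisfy $\|\xi\|^2,\|G\|^2\le L_0N$ outside an event of exponentially small probability. Moreover $\|\xi\|^2/N$ has bounded moments of every order. Note that $X\le\|\xi\|^2/N$. We abbreviate "with probability tending to one" as w.h.p.

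**Definition 2.** Let $\zeta$ be a finitely supported probability measure on $[0,1)$, and write $\zeta(r)=\zeta([0,r])$. For $b\in\mathbb R$ let $\Phi=\Phi_{b,\zeta}$ solve the Parisi equation
$$-\partial_r\Phi=\frac{b^2}2\Big(\partial_z^2\Phi+\zeta(r)(\partial_z\Phi)^2\Big),\qquad\Phi(1,z)=\log\cosh z .$$
Set
$$D_\zeta(r)=\int\big(1-\max(q,r)\big)\,\zeta(dq),\qquad\mathcal E(\zeta)=\frac12\int_0^1\Big(\frac1{D_\zeta(r)}-\frac1{1-r}\Big)dr,$$
$$\varphi(b,h)=\log2+\inf_\zeta\big\{\Phi_{b,\zeta}(0,h)+\alpha\mathcal E(\zeta)\big\}.\tag{2.1}$$

For a Dirac mass $\zeta=\delta_q$, with $J$ a standard Gaussian,
$$\Phi(0,h)=\tfrac{b^2}2(1-q)+\mathbb E\log\cosh(h+b\sqrt q\,J),\qquad2\mathcal E=\frac q{1-q}+\log(1-q).\tag{2.2}$$

**Proposition 1** (Ali et al. [9]). *Fix $k\ge0$, $\mathbf h\in\mathbb R^k$ and $b\ge0$. Let $\xi^1,\dots,\xi^k$ be independent of $G$, and let $dv$ be the uniform probability on the unit sphere of $\mathbb R^P$. Then*
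$$\lim_{N\to\infty}\frac1N\mathbb E\log\sum_\sigma\int e^{\,b\,v\cdot G\sigma+\sum_{j\le k}h_j\,\xi^j\cdot\sigma}\,dv=\log2+\inf_\zeta\Big\{\mathbb E\,\Phi_{b,\zeta}\Big(0,\sum_{j\le k}h_j\xi^j_1\Big)+\alpha\mathcal E(\zeta)\Big\}.$$
*Moreover, $y\mapsto\Phi_{b,\zeta}(0,\sqrt y)$ is concave on $[0,\infty)$.*

The limit is the solution of the Ising–spherical model in Sections 3–4 of [9]. The infimum is the one inside their Theorem 1.3 at fixed radius $r$, with $b^2=\alpha\beta r^2$. By continuity in $\zeta$, finitely supported measures suffice. The concavity is proved in their Section 2. By Jensen's inequality, the limit is at most $\varphi(b,|\mathbf h|)$, with equality for $k\le1$.

The spherical variable can be integrated out. By Laplace's method, $N^{-1}\log\int e^{Nzv_1}dv$ converges locally uniformly to
$$g(z)=\max_{|c|<1}\Big\{cz+\frac\alpha2\log(1-c^2)\Big\}=\frac\alpha2\Big(\Lambda-1-\log\frac{1+\Lambda}2\Big),\qquad\Lambda=\sqrt{1+\frac{4z^2}{\alpha^2}}.\tag{2.3}$$
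The function $g$ is even, strictly convex, 1-Lipschitz and smooth in $z^2$. It satisfies $g(z)\sim z^2/(2\alpha)$ at zero and $g(z)\sim z$ at $+\infty$.

Put $R(\sigma)=|G\sigma|/N$ and $\bar m(\sigma)=N^{-1}\sum_i\sigma_i$. Take $k=1$ in Proposition 1 and gauge $\xi^1$ to $(1,\dots,1)$. Gaussian concentration then gives
$$\frac1N\log Z_N(b,h)\to\varphi(b,h)\ \text{ in probability},\qquad Z_N(b,h):=\sum_\sigma e^{N[g(bR)+h\bar m]}.\tag{2.4}$$

**Lemma 1.**

*(i) The function $\varphi$ is convex, even in each variable, and has partial derivatives everywhere.*

*(ii) $\varphi(b,0)\le\log2+b^2/2$, with equality if and only if $b^4\le\alpha$.*

*(iii) Uniformly in $\zeta$, as $(b,h)\to0$,*
$$\Phi_{b,\zeta}(0,h)=\frac{b^2+h^2}2-\frac{h^4}{12}-\frac12\int\Big(b^2h^2q+\frac{b^4q^2}2\Big)\zeta(dq)+O\big((b^2+h^2)^3\big).$$

*Proof.* Convexity and evenness follow from (2.4). Let $q_*$ be the largest atom of $\zeta$. The Ruelle cascade representation [14] reads
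$$\Phi(0,h)=\tfrac{b^2}2(1-q_*)+\mathbb E\log\sum_{a}\sum_{\epsilon=\pm1}\tfrac12\,p_a\,e^{\epsilon(h+bJ_a)} .$$
Here $(p_a)$ are random weights and $(J_a)$ is an independent centered Gaussian field of variance $q_*\le1$. Let $\langle\cdot\rangle$ be the associated Gibbs average. Then
$$\partial_h^2\Phi=\mathbb E\big(1-\langle\epsilon\rangle^2\big)\le1-(\partial_h\Phi)^2,\qquad\partial_b^2\Phi\le1+\mathbb E\langle J_a^2\rangle .$$
Gaussian integration by parts gives $\mathbb E\langle J_a^2\rangle\le1+2|b|(\mathbb E\langle J_a^2\rangle)^{1/2}$, hence $\mathbb E\langle J_a^2\rangle\le(1+2|b|)^2$. These bounds do not depend on $\zeta$, so $\varphi$ is locally semiconcave in each variable. Being also convex, it has partial derivatives. This proves (i).

The bound on $\partial_h^2\Phi$ holds in the same way at every time $r$. With evenness and convexity it gives $|\partial_z\Phi|\le\tanh|z|$. The difference $V=\log\cosh z+\frac{b^2}2(1-r)-\Phi$ vanishes at $r=1$ and solves
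$$-\partial_rV=\tfrac{b^2}2\big[\partial_z^2V+\zeta(r)(\tanh z+\partial_z\Phi)\,\partial_zV+(1-\zeta(r))\tanh^2z\big].$$
The Feynman–Kac formula therefore gives
$$\Phi(0,h)=\log\cosh h+\frac{b^2}2-\frac{b^2}2\int_0^1(1-\zeta(r))\,\mathbb E\tanh^2z_r\,dr,\tag{2.5}$$
where $z_0=h$ and $dz_r=\frac{b^2}2\zeta(r)(\tanh z_r+\partial_z\Phi)\,dr+b\,dW_r$. The drift is at most $b^2|z_r|$ in absolute value. Hence $\mathbb E\tanh^2z_r=h^2+b^2r+O((b^2+h^2)^2)$, which proves (iii).

For (ii), the inequality follows by taking $\zeta=\delta_0$. Let $h=0$ and $T=\tanh z_r$. By Itô's formula, the drift of $T^2$ is
$$b^2(1-T^2)\big[1-3T^2+\zeta(r)T(T+\partial_z\Phi)\big]\le b^2 .$$
So $\mathbb E\,T^2\le b^2r$, and (2.5) gives $\Phi(0,0)\ge\frac{b^2}2-\frac{b^4}4\int q^2d\zeta$. Also
$$\frac1{D_\zeta(r)}-\frac1{1-r}\ge1-r-D_\zeta(r)=\int(q-r)_+\,d\zeta,$$
so $\mathcal E\ge\frac14\int q^2d\zeta$. This proves equality when $b^4\le\alpha$. When $b^4>\alpha$, (2.2) gives $\Phi+\alpha\mathcal E=\frac{b^2}2+\frac{\alpha-b^4}4q^2+O(q^3)$, which is below $b^2/2$ for small $q>0$. ∎

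Part (ii) is the annealed threshold of [7]; we included a proof for completeness.

## 3 The relativistic Hopfield network and its generalizations

**Definition 3.** A continuous function $\mathcal F:[0,\infty)\to\mathbb R$ of polynomial growth is *admissible* if $\mathcal F(x)\le\mathcal F(\alpha)$ for $0\le x\le\alpha$. The associated cost function is $-N\mathcal F(X(\sigma))$, and the pressure at inverse temperature $\beta>0$ is
$$A_N=\frac1N\log\sum_\sigma e^{\beta N\mathcal F(X(\sigma))}.$$

**Remark 1.** The value $\alpha$ is that of $X$ at a typical configuration. The classical network is $\mathcal F(x)=x/2$, and the relativistic one is $\mathcal F(x)=\lambda^{-1}\sqrt{1+\lambda x}$ with $\lambda>0$. Monotonicity is not required: the truncation $x/2-\lambda x^2/8$ is admissible when $\lambda\alpha\le2$.

**Definition 4.** For $m,\rho,x\ge0$ set
$$\Psi_{m,\rho}(b,h)=\varphi(b,h)-hm-g(b\rho),\qquad s(m,\rho)=\inf_{b,h\in\mathbb R}\Psi_{m,\rho}(b,h),\qquad S(x)=\max_{m^2+\rho^2=x}s(m,\rho).$$
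The *annealed entropy* is $S_{\rm an}(x)=\log2$ for $x\le\alpha$, and
$$S_{\rm an}(x)=\log2-\tfrac12\big(x-\alpha-\alpha\log(x/\alpha)\big)\qquad\text{for }x\ge\alpha .$$

Here $m$ measures the signal, and $\rho$ the noise from the patterns that are not retrieved. By evenness, the infimum may be restricted to $b,h\ge0$.

**Lemma 2.**

*(i) The function $s$ is concave, upper semicontinuous and nonincreasing in each variable. It equals $-\infty$ if $m>1$ or $\rho>1+\sqrt\alpha$.*

*(ii) $s(m,\rho)\le S_{\rm an}(\rho^2)-m^2/2\le S_{\rm an}(m^2+\rho^2)$, and the last inequality is strict if $m>0$.*

*(iii) $S=\log2$ on $[0,\alpha]$. If $\alpha\le x<x'$ and $S(x)>-\infty$, then $S(x')<S(x)$.*

*Proof.* For $b,h\ge0$, the quantity $\Psi_{m,\rho}(b,h)$ is continuous, concave and nonincreasing in $(m,\rho)$. The bound $\mathbb E\|G\|\le\sqrt N+\sqrt P$ gives $\varphi(b,h)\le\log2+h+b(1+\sqrt\alpha)$. These facts prove (i).

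Taking $\zeta=\delta_0$ gives $\varphi\le\log2+(b^2+h^2)/2$. Choose $h=m$ and $b^2=(\rho^2-\alpha)_+$. When $b>0$, the maximizer in (2.3) at $z=b\rho$ is $c=b/\rho$. In all cases
$$\log2+b^2/2-g(b\rho)=S_{\rm an}(\rho^2).\tag{3.1}$$
Together with $S_{\rm an}'>-1/2$, this proves (ii).

Under the uniform measure $R\to\sqrt\alpha$ in probability, so $\varphi(b,h)\ge\varphi(b,0)\ge\log2+g(b\sqrt\alpha)$. Thus $S=\log2$ on $[0,\alpha]$. Finally, let $\theta=\sqrt{x/x'}$. Concavity of $s$ along rays gives $S(x)\ge\theta S(x')+(1-\theta)\log2$, while $S(x')<\log2$ by (ii). This proves (iii). ∎

## 4 The microcanonical route to the quenched pressure

We first count configurations for Gaussian noise, and then transfer the count to Boolean patterns. The weight $g(bR)$ in (2.4) grows only linearly in $R$. This lets it reach states that the classical weight $\beta R^2/2$ may skip.

**Lemma 3.** *Let $\delta>0$.*

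*(i) Suppose $\rho>0$ and $(b,h)$ is a stationary point of $\Psi_{m,\rho}$ with $b>0$. Then $s(m,\rho)=\Psi_{m,\rho}(b,h)$.*

*(ii) If $s(m,\rho)>-\infty$, then w.h.p. at least $e^{N(s(m,\rho)-\delta)}$ configurations satisfy $\bar m\ge m-\delta$ and $R\ge\rho-\delta$.*

*Proof.* (i) Stationarity means $\partial_h\varphi=m$ and $\partial_b\varphi=\rho g'(b\rho)$. For $b'>b$, the function $R\mapsto g(b'R)-g(bR)$ is increasing. Put $\rho_+=\rho+\delta$. The part of $Z_N(b,h)$ with $R\ge\rho_+$ is then at most
$$Z_N(b',h)\,e^{-N[g(b'\rho_+)-g(b\rho_+)]}.$$
By (2.4), the exponential rate of this bound is
$$\varphi(b,h)+(b'-b)\big[\rho g'(b\rho)-\rho_+g'(b\rho_+)\big]+o(b'-b).$$
This is below $\varphi(b,h)$ for $b'$ close to $b$. Taking $b'<b$ treats $R\le\rho-\delta$ in the same way, and varying $h$ treats $|\bar m-m|\ge\delta$.

So $Z_N(b,h)$ is carried by configurations with $(\bar m,R)$ arbitrarily close to $(m,\rho)$. Since $g$ is Lipschitz, for every $\delta>0$, w.h.p.,
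$$\#\{\sigma:|\bar m-m|\le\delta,\ |R-\rho|\le\delta\}\ge e^{N(\Psi_{m,\rho}(b,h)-\delta)}.\tag{4.1}$$
Keep only these configurations in $Z_N(b',h')$, for arbitrary $(b',h')$, and let $\delta\to0$. This gives $\Psi_{m,\rho}(b',h')\ge\Psi_{m,\rho}(b,h)$.

(ii) Take $\theta<1$ close to $1$. For $b,h\ge0$,
$$\Psi_{\theta m,\theta\rho}(b,h)\ge s(m,\rho)+(1-\theta)hm+g(b\rho)-g(\theta b\rho).$$
Hence $\Psi_{\theta m,\theta\rho}$ attains its infimum at some $b,h\ge0$, with value at least $s(m,\rho)$. (If $m=0$ we take $h=0$, and if $\rho=0$ we take $b=0$.) By Lemma 1(i), this point is stationary. If $b>0$, apply (4.1) at $(\theta m,\theta\rho)$.

If $b=0$, minimality and the choice $\zeta=\delta_0$ give, for every $b'$,
$$g(b'\theta\rho)\le\varphi(b',h)-\varphi(0,h)\le b'^2/2 .$$
Letting $b'\to0$ yields $\theta\rho\le\sqrt\alpha$. The product measure with field $h$ is independent of $G$. Under it, $\bar m\to\tanh h=\theta m$ and $R\to\sqrt\alpha$ in probability. Its entropy per neuron is $\log(2\cosh h)-h\theta m=\Psi_{\theta m,\theta\rho}(0,h)$, so the count follows in this case too. ∎

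**Definition 5.** Fix a smooth even function $w$ with $0\le w(z)\le z^2$. We require that $w$ be nondecreasing on $[0,\infty)$, equal to $z^2$ for $|z|\le1$, and constant for $|z|\ge2$. For $0<\varepsilon\le1$ and a matrix $\Xi$ with $N$ columns, set
$$w_\varepsilon(z)=\varepsilon^2w(z/\varepsilon),\qquad Y_\varepsilon(\sigma,\Xi)=\sum_\mu w_\varepsilon\big((\Xi\sigma)_\mu/N\big).$$
We also split $X=M_\varepsilon^2+R_\varepsilon^2$, where $M_\varepsilon^2$ is the sum of $m_\mu^2$ over $I_\varepsilon(\sigma)=\{\mu:|m_\mu|>\varepsilon\}$.

**Lemma 4.** *For each $\sigma$, let $f(\sigma,\cdot)\in C^3[0,\infty)$ be constant on $[L,\infty)$, with its first three derivatives bounded by $L$. Set*
$$U(\Xi)=\frac1N\log\sum_\sigma e^{Nf(\sigma,Y_\varepsilon(\sigma,\Xi))}.$$
*For Boolean and Gaussian matrices $\xi,G$ with the same number of rows, at most $P$,*
$$|\mathbb EU(\xi)-\mathbb EU(G)|\le C\big(\varepsilon+N^{-1/2}+(\varepsilon N)^{-1}\big).$$
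*Each of $U(\xi)$ and $U(G)$ deviates from its mean by more than $\delta$ with probability at most $2e^{-N\delta^2/C}$. The constant $C$ depends only on $L$ and $\sup P/N$.*

The proof is in Appendix A.

**Proposition 2** (upper bound). *Let $\mathcal K\subset[0,\infty)^2$ be closed, let $\phi$ be continuous, and let $a>\sup_{\mathcal K}(s+\phi)$ be real. For all small $\varepsilon$, almost surely,*
$$\limsup_{N\to\infty}\frac1N\log\sum_{\sigma:\,(M_\varepsilon,R_\varepsilon)\in\mathcal K}e^{N\phi(M_\varepsilon,R_\varepsilon)}\le a .$$

*Proof.* We may work on the event $\|\xi\|^2\le L_0N$. We first show that, for $b,h\ge0$, almost surely,
$$\limsup_{N\to\infty}\frac1N\log\sum_\sigma e^{N[g(bR_\varepsilon)+hM_\varepsilon]}\le\varphi(b,h)+C_b\,\varepsilon .\tag{4.2}$$

The set $I=I_\varepsilon(\sigma)$ has $k\le L_0/\varepsilon^2$ elements, so there are polynomially many choices for it. For each $k\ge1$, fix a finite net of the sphere of radius $h$ in $\mathbb R^k$. Take it fine enough that $hM_\varepsilon\le\mathbf h\cdot(m_\mu)_{\mu\in I}+\varepsilon$ for some $\mathbf h$ in the net. For $k=0$ there is no field.

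Let $\psi(y)\le y$ be smooth and nondecreasing, equal to $y$ on $[0,L_0]$, and constant beyond $L_0+1$. Let $U_{I,\mathbf h}$ be the function $U$ of Lemma 4, evaluated on the patterns outside $I$, with
$$f(\sigma,y)=g\big(b\sqrt{\psi(y)}\big)+\mathbf h\cdot(m_\mu(\sigma))_{\mu\in I}.$$
When $I_\varepsilon(\sigma)=I$, the patterns outside $I$ have $Y_\varepsilon=R_\varepsilon^2$. So the sum in (4.2) is at most $e^{N\varepsilon}\sum_{I,\mathbf h}e^{NU_{I,\mathbf h}}$.

Condition on the patterns in $I$, and use Lemma 4 to make the others Gaussian. For Gaussian rows $Y_\varepsilon\le R^2$, so (2.3) and Proposition 1 give
$$\mathbb EU_{I,\mathbf h}\le\varphi(b,h)+C_b\varepsilon+o(1).$$
Given the patterns in $I$, the variable $U_{I,\mathbf h}$ concentrates exponentially by Lemma 4. Its conditional mean changes by $O(1/N)$ when one column $(\xi_i^\mu)_{\mu\in I}$ changes. That mean therefore concentrates exponentially too, by the bounded differences inequality. A union bound and the Borel–Cantelli lemma prove (4.2).

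Each $(m,\rho)\in\mathcal K\cap[0,\sqrt{L_0}]^2$ admits $b,h\ge0$ with $\Psi_{m,\rho}(b,h)+\phi(m,\rho)<a$. The same inequality holds, with a uniform margin, on a neighborhood of that point. Extract a finite subcover, which does not depend on $\varepsilon$, and apply (4.2) to each of its members. ∎

**Proposition 3** (lower bound). *Let $s(m,\rho)>-\infty$ and $\delta>0$. Almost surely, for large $N$, at least $e^{N(s(m,\rho)-\delta)}$ configurations satisfy*
$$m_1\ge m-\delta,\qquad\sum_{\mu\ge2}m_\mu^2\ge\rho^2-\delta .$$

*Proof.* Gauge $\xi^1$ to $(1,\dots,1)$, so that $m_1=\bar m$, and write $s=s(m,\rho)$. Let $G$ have $P-1$ rows. By Lemma 3(ii), the set
$$\mathcal B=\{\sigma:\bar m\ge m-\delta,\ R^2\ge\rho^2-\delta/2\}$$
has w.h.p. at least $e^{N(s-\delta/8)}$ elements.

Replacing $G$ by $OG$, with $O$ Haar orthogonal, changes neither $\mathcal B$ nor the law of $G$. Given $G$ with $\|G\|^2\le L_0N$, the vector $OG\sigma/N$ is uniform on a sphere of radius at most $\sqrt{L_0}$. It has a coordinate exceeding $\varepsilon$ in absolute value with probability at most $2Pe^{-(P-1)\varepsilon^2/(2L_0)}$. So for each fixed $\varepsilon$, w.h.p., half of $\mathcal B$ satisfies $Y_\varepsilon=R^2$.

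Choose a smooth $\psi$ with values in $[0,1]$, equal to $1$ for $y\le\rho^2-\delta$ and to $0$ for $y\ge\rho^2-\delta/2$. Apply Lemma 4 to
$$f(\sigma,y)=-(\log2-s+\delta)\big[\mathbf 1\{\bar m<m-\delta\}+\psi(y)\big].$$
We have $U(G)\ge s-\delta/4$ w.h.p. Hence, for $\varepsilon$ small enough, $U(\xi)\ge s-\delta/2$ almost surely for large $N$.

Since $Y_\varepsilon\le\sum_{\mu\ge2}m_\mu^2$, the configurations that violate the stated conditions contribute at most $e^{N(s-\delta)}$ to $e^{NU(\xi)}$. Every other configuration contributes at most $1$. The claim follows. ∎

**Theorem 1.** *Let $\alpha>0$.*

*(i) For every $x\ge\alpha$, almost surely,*
$$\lim_{\delta\to0}\,\liminf_{N\to\infty}\frac1N\log\#\{|X-x|\le\delta\}=\lim_{\delta\to0}\,\limsup_{N\to\infty}\frac1N\log\#\{|X-x|\le\delta\}=S(x).$$

*(ii) For every admissible $\mathcal F$ and every $\beta>0$, the pressure $A_N$ converges almost surely and in $L^1$ to $A=\max_x\{S(x)+\beta\mathcal F(x)\}$. Explicitly,*
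$$\boxed{A=\log2+\max_{m,\rho\ge0}\ \inf_{b,h,\zeta}\Big\{\Phi_{b,\zeta}(0,h)+\alpha\mathcal E(\zeta)-hm-g(b\rho)+\beta\mathcal F(m^2+\rho^2)\Big\}.}\tag{4.3}$$

*(iii) Let $\delta>0$ and let $\varepsilon$ be small enough. Almost surely, the Boltzmann probability that $(M_\varepsilon,R_\varepsilon)$ lies at distance at least $\delta$ from the maximizers of (4.3) is exponentially small in $N$.*

*Proof.* The upper bound in (i) follows from Proposition 2 and upper semicontinuity. For the lower bound, assume $S(x)>-\infty$. By Proposition 3, the set $\{X\ge x-\delta\}$ has exponential rate at least $S(x)$. By Proposition 2, the set $\{X\ge x+\delta\}$ has rate at most $S(x+\delta)$, which is smaller by Lemma 2(iii). Subtracting proves (i).

For (ii), Proposition 2 with $\phi=\beta\mathcal F(m^2+\rho^2)$ gives $\limsup A_N\le A$. By admissibility and Lemma 2, the maximum defining $A$ is attained at some $x\ge\alpha$. Part (i) at this $x$ gives $\liminf A_N\ge A$. The moment bounds on $\|\xi\|^2/N$ give uniform integrability.

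For (iii), apply Proposition 2 to the set of points at distance at least $\delta$ from the maximizers. On this set the supremum of $s+\phi$ is strictly below $A$. ∎

We call the maximizers of (4.3) *equilibrium states*.

**Remark 2.** Restricting (4.3) to Dirac masses $\zeta=\delta_r$ gives a rigorous upper bound on $A$. For differentiable $\mathcal F$, its interior stationarity conditions are the replica-symmetric equations of [5]. To see this, put $X=m^2+\rho^2$, $K=2\mathcal F'(X)$, $c=g'(b\rho)$ and $q=\mathbb E\tanh^2(h+b\sqrt rJ)$. The conditions are
$$h=\beta Km,\qquad cb=\beta K\rho,\qquad m=\mathbb E\tanh(h+b\sqrt rJ),$$
$$b(1-rq)=c\rho,\qquad b^2q=\frac{\alpha r}{(1-r)^2},\qquad b\rho=\frac{\alpha c}{1-c^2}.$$
Write $d=1-\beta K(1-q)$ and $p=\beta Kq/d^2$. Elimination gives $r=\beta Kq/(d+\beta Kq)$, and then
$$b^2r=\alpha\beta Kp,\qquad X=m^2+\alpha p(1-q)+\alpha/d,$$
as in [5].

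## 5 Criticality and ergodicity breaking

As usual, we identify the ergodic region with the region where the pressure equals its annealed expression
$$A_{\rm an}=\sup_x\{S_{\rm an}(x)+\beta\mathcal F(x)\}.$$

**Theorem 2.** *Let $x_c=\alpha+\sqrt\alpha$. Then $S(x)=S_{\rm an}(x)$ for $x\le x_c$, and $S(x)<S_{\rm an}(x)$ for $x>x_c$.*

*If $\mathcal F$ is $C^1$ and concave with $\mathcal F'>0$, then $A=A_{\rm an}$ if and only if*
$$\beta\le\beta_c=\frac1{2(1+\sqrt\alpha)\,\mathcal F'(\alpha+\sqrt\alpha)}.\tag{5.1}$$
*For $\beta\le\beta_c$ the equilibrium state is unique and has $m=0$. As $\beta\to\beta_c$, from either side, all equilibrium states converge to $(0,\sqrt{x_c})$.*

*Proof.* The case $x\le\alpha$ is Lemma 2(iii). For $x>\alpha$ put $b=\sqrt{x-\alpha}$. Then $x\le x_c$ is equivalent to $b^4\le\alpha$.

If $b^4\le\alpha$, Lemma 1 gives $\partial_b\varphi(b,0)=b=\sqrt x\,g'(b\sqrt x)$. So $(b,0)$ is stationary for $\Psi_{0,\sqrt x}$. Lemma 3(i) and (3.1) give $s(0,\sqrt x)=S_{\rm an}(x)$.

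If $b^4>\alpha$, Lemma 1(ii) and (3.1) give $s(0,\sqrt x)<S_{\rm an}(x)$. In both cases, points with $m>0$ lie strictly below $S_{\rm an}(x)$ by Lemma 2(ii). This proves the first claim.

The function $S_{\rm an}+\beta\mathcal F$ is strictly increasing on $[0,\alpha]$ and strictly concave on $[\alpha,\infty)$. Its derivative at $x_c$ is
$$\beta\mathcal F'(x_c)-\frac1{2(1+\sqrt\alpha)}.$$
If $\beta\le\beta_c$, its unique maximizer lies in $(\alpha,x_c]$. This gives $A=A_{\rm an}$ and the uniqueness of the equilibrium state.

If $\beta>\beta_c$, then $S(x)+\beta\mathcal F(x)<A_{\rm an}$ for every $x$. For $x\le x_c$ this holds because the annealed function is still increasing at $x_c$, and for $x>x_c$ by the first claim. The maximum is attained, so $A<A_{\rm an}$.

Finally, by compactness and upper semicontinuity, every limit of equilibrium states as $\beta\to\beta_c$ is an equilibrium state at $\beta_c$. The only such state is $(0,\sqrt{x_c})$. ∎

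**Corollary 1.** *The relativistic network has a continuous transition, at which $A$ is not analytic in $\beta$, on the surface predicted in [5]:*
$$\beta_c=\frac{\sqrt{1+\lambda(\alpha+\sqrt\alpha)}}{1+\sqrt\alpha}.$$

*Proof.* Here $A_{\rm an}$ is analytic for all $\beta>0$, by the implicit function theorem. It agrees with $A$ exactly for $\beta\le\beta_c$. ∎

**Remark 3.** Concavity cannot be dropped. Take $\mathcal F(x)=x/2+x^2$ and $\beta=1/2$. The right-hand side of (5.1) tends to $1$ as $\alpha\to0$, so $\beta<\beta_c$ at small load. However, the configuration $\sigma=\xi^1$ gives $A\ge3/4$. For small $\alpha$, every $x\le x_c$ gives at most $\log2+\beta\mathcal F(x_c)<3/4$. The network has therefore already left the ergodic branch.

## 6 Retrieval at small load and inequivalence of ensembles

We now let $\alpha\to0$, after the thermodynamic limit, in the variables
$$m^2=\sqrt\alpha\,\nu,\qquad\rho^2=\sqrt\alpha\,\eta,\qquad\chi=\nu+\eta .$$

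**Definition 6.** Let $c_\alpha=\log2+\frac\alpha2-\frac\alpha4\log\alpha$. For $B>0$ and $H\ge0$ set
$$\Theta(B,H)=-\frac{H^2}{12}+\frac12\min_{0\le q<1}\Big\{\frac q{1-q}+\log(1-q)-BHq-\frac{B^2q^2}2\Big\},\tag{6.1}$$
$$\tilde s(\nu,\eta)=\tfrac12\log\eta+\Theta(\eta,\nu),\qquad\Sigma(\chi)=\max_{0\le\nu<\chi}\tilde s(\nu,\chi-\nu).$$
For $0<u<1$ set
$$t_1(u)=\frac{1+2u^2}{2u(1-u^2)},\qquad\chi_1(u)=t_1(u)+u+\frac1u=u+\frac3{2u(1-u^2)},$$
$$\Delta(u)=\frac3{8u^2}-\frac3{2u(1+u)}+\frac12\Big[\log u+(1-u)+\frac{(1-u)^2}2\Big].$$

**Lemma 5.** *Uniformly on compact subsets of $\{\nu\ge0,\ \eta>0\}$,*
$$s(m,\rho)=c_\alpha-\tfrac12(m^2+\rho^2)+\alpha\,\tilde s(\nu,\eta)+o(\alpha).$$

*Proof.* Write $b^2=\sqrt\alpha B$ and $h^2=\sqrt\alpha H$, with $B,H$ bounded. We claim that
$$\varphi(b,h)=\log2+\tfrac12(b^2+h^2)+\alpha\Theta(B,H)+O(\alpha^{3/2}).\tag{6.2}$$
By Lemma 1(iii) and (2.2), it suffices to show that a Dirac mass minimizes $2\mathcal E(\zeta)-\int(BHq+B^2q^2/2)\,d\zeta$. This is the replica symmetry of the spherical two-spin model [15], and we recall the argument.

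Any minimizer $q_0$ in (6.1), including the case $q_0=0$, satisfies
$$\frac{q_0}{(1-q_0)^2}=BH+B^2q_0,\qquad B(1-q_0)\le1.\tag{6.3}$$
Put $D_0=D_{\delta_{q_0}}$. Convexity of $D\mapsto1/D$ gives $2\mathcal E(\zeta)\ge2\mathcal E(\delta_{q_0})+\int k\,d\zeta$, where $k(q_0)=0$ and $k'(q)=\int_0^qD_0(r)^{-2}dr$. By (6.3), $k'(q_0)=BH+B^2q_0$ and $k''\ge B^2$. So $k(q)-BHq-B^2q^2/2$ is minimal at $q_0$, which proves (6.2).

Formula (2.3) gives $g(z)=z-\frac\alpha2-\frac\alpha2\log(z/\alpha)+O(\alpha^2/z)$ for $z\ge\alpha$. On the box $|b-\rho|\le\rho/2$, $|h-m|\le\alpha^{1/4}$, we obtain
$$\Psi_{m,\rho}=c_\alpha-\frac{m^2+\rho^2}2+\frac{(b-\rho)^2+(h-m)^2}2+\alpha\Big[\tfrac14\log(B\eta)+\Theta(B,H)\Big]+O(\alpha^{3/2}).$$
The bracket is bounded and continuous. A minimizer over the box therefore lies within $O(\sqrt\alpha)$ of $(\rho,m)$, so that $(B,H)\to(\eta,\nu)$. It is interior, hence stationary, and Lemma 3(i) identifies its value with $s(m,\rho)$. ∎

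**Lemma 6.** *The function $\Delta$ has a unique zero $u_*$ in $(0,2/5)$. Put $\chi_*=\chi_1(u_*)$, and let $\Sigma_0(\chi)$ equal $\frac12\log\chi$ for $\chi\le1$ and $\frac12(\chi-1)-\frac14(\chi-1)^2$ for $\chi\ge1$.*

- *For $\chi<\chi_*$, the maximizer defining $\Sigma$ is $\nu=0$, and $\Sigma=\Sigma_0$.*
- *For $\chi=\chi_1(u)$ with $u<u_*$, the maximizer is $\nu=3/(2u)$, and $\Sigma=\Sigma_0+\Delta(u)$.*

*On each side of $\chi_*$, the function $\Sigma$ is $C^1$ and strictly concave. At $\chi_*$ its derivative jumps upward by $(1-u_*)^2/(2u_*)$.*

*Proof.* Take $(B,H)=(\eta,\nu)$ and put $u=\eta(1-q_0)$. Then (6.3) becomes $\nu=(\chi-u)(1-u^2)$, with $0<u\le\min(1,\chi)$. At fixed $\chi$, this makes $\nu$ a strictly decreasing function of $u$. Substitution gives
$$\tilde s=\frac{\nu^2}6+\frac12\Big[\log u+\frac{\chi-\nu}u-1-\frac{(\chi-u)^2}2\Big].$$
This expression is stationary in $u$, and it equals $\Sigma_0$ at $\nu=0$. In the variables $(\nu,\chi)$,
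$$\partial_\nu\tilde s=\frac\nu3-\frac1{2u},\qquad\partial_\chi\tilde s=\frac12\Big(u+\frac1u-\chi\Big).$$

Thus $\partial_\nu\tilde s>0$ exactly when $\chi>\chi_1(u)$. The function $\chi_1$ is strictly convex and diverges at both ends of $(0,1)$. For $\chi\le\min\chi_1$, the only local maximum is therefore $\nu=0$. For larger $\chi$ there is exactly one more, given by the smaller root of $\chi_1(u)=\chi$, where $\nu=3/(2u)$.

Substitution shows that the value at this second maximum is $\Sigma_0+\Delta(u)$. Its derivative in $\chi$ is $-t_1(u)/2$, while $\Sigma_0'=1-\chi/2$. Hence, along this branch,
$$\frac{d\Delta}{d\chi}=\frac{(1-u)^2}{2u}>0.\tag{6.4}$$

The derivative $t_1'$ has the sign of $2u^4+5u^2-1$. So $t_1$ and $\chi_1$ decrease on $(0,2/5]$, and this interval belongs to the branch. We have $\Delta(0^+)=+\infty$ and $\Delta(2/5)<\frac{75}{32}-\frac{75}{28}<0$. By (6.4), $\Delta$ vanishes exactly once on the branch, at some $u_*<2/5$. Concavity beyond $\chi_*$ follows from the monotonicity of $t_1$, and the jump follows from (6.4). ∎

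Let $A_{\rm H}(\beta)$ be the classical pressure, that is, the pressure for $\mathcal F(x)=x/2$. The bound on a concave $\mathcal F$ by its tangent lines gives
$$A\le A_{\rm eff}:=\inf_{K>0}\Big\{A_{\rm H}(\beta K)+\beta\sup_x\big[\mathcal F(x)-Kx/2\big]\Big\}.$$
Equality would reduce the relativistic network to the classical one at an effective temperature.

**Theorem 3.** *(i) As $\alpha\to0$, locally uniformly in $\chi>0$,*
$$S(\sqrt\alpha\,\chi)=c_\alpha-\tfrac12\sqrt\alpha\,\chi+\alpha\Sigma(\chi)+o(\alpha).$$
*In particular, $S$ is not concave for all sufficiently small $\alpha$.*

*(ii) Consider the relativistic network with fixed $\lambda>0$ and $\beta=1+t\sqrt\alpha$. The equation*
$$2(2+\lambda)\,u^2\Delta(u)=(1-u)^4\tag{6.5}$$
*has a unique root $u_\lambda\in(0,u_*)$. Set $t_R=t_1(u_\lambda)+\frac\lambda2\chi_1(u_\lambda)$. As $\alpha\to0$, the equilibrium states satisfy $m^2/\sqrt\alpha\to0$ if $t<t_R$. If $t>t_R$, then $m^2/\sqrt\alpha$ converges to a limit larger than $3/(2u_\lambda)$.*

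*(iii) For $t$ in a neighborhood of $t_R$, there is $\kappa>0$ such that $A_{\rm eff}-A\ge\kappa\alpha$ for all small $\alpha$. For these parameters, no equilibrium value of $X=m^2+\rho^2$ is an equilibrium value of the classical network at any temperature.*

*Proof.* By Lemma 2(ii),
$$s(m,\rho)\le c_\alpha-\tfrac12(m^2+\rho^2)+\tfrac\alpha2\log\max(\eta,\sqrt\alpha).\tag{6.6}$$
This excludes small $\eta$ from the maximum defining $S$. Part (i) then follows from Lemmas 5 and 6.

For (ii), $s$ is finite only if $x=m^2+\rho^2\le5$, when $\alpha\le1$. On this range $\mathcal F(x)\le\frac1\lambda+\frac x2-cx^2$ for some $c=c(\lambda)>0$. Together with (6.6), this confines the rescaled equilibrium states to a compact subset of $\{\nu\ge0,\eta>0\}$. Expanding $\mathcal F$ and using Lemma 5 gives
$$A=c_\alpha+\frac\beta\lambda+\alpha\max_\chi\mathcal W_t(\chi)+o(\alpha),\qquad\mathcal W_t(\chi)=\Sigma(\chi)+\frac t2\chi-\frac\lambda8\chi^2 .$$
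The rescaled equilibrium states converge to maximizers of the limit problem.

The function $\mathcal W_t$ is strictly concave on each side of $\chi_*$, and the upward jump of its derivative prevents a maximum at $\chi_*$. The difference between its maxima on the right and on the left of $\chi_*$ is continuous and nondecreasing in $t$. It changes sign, and it increases strictly at any zero. So there is exactly one value $t_R$ with two maximizers $\chi_-<\chi_*<\chi_+$. The maximizer is unique and at most $\chi_-$ for $t<t_R$, and it is unique and above $\chi_+$ for $t>t_R$. Lemma 6 gives the corresponding values of $\nu$.

To compute $t_R$, write $\chi_+=\chi_1(u)$. Stationarity at $\chi_+$ gives $t_R=t_1(u)+\frac\lambda2\chi_1(u)$. This exceeds $\lambda/2$, so $\chi_->1$. On $[1,\infty)$, the function $\Sigma_0+\frac t2\chi-\frac\lambda8\chi^2$ is a parabola with second derivative $-(2+\lambda)/4$ and vertex $\chi_-$. By (6.4), stationarity and equality of the two maxima read
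$$\frac{2+\lambda}4(\chi_+-\chi_-)=\frac{(1-u)^2}{2u},\qquad\Delta(u)=\frac{2+\lambda}8(\chi_+-\chi_-)^2 .$$
Eliminating $\chi_+-\chi_-$ gives (6.5). Conversely, any root of (6.5) in $(0,u_*)$ defines through these relations a value of $t$ with two maximizers. The root is therefore unique.

For (iii), let $x_\pm=\sqrt\alpha\,\chi_\pm$ and $\bar x=(x_-+x_+)/2$. Average the two bounds $A_{\rm H}(\beta K)\ge S(x_\pm)+\beta Kx_\pm/2$ to obtain
$$A_{\rm eff}\ge\tfrac12\big[S(x_-)+S(x_+)\big]+\beta\mathcal F(\bar x).$$
Consequently,
$$\liminf_{\alpha\to0}\frac{A_{\rm eff}-A}\alpha\ge\frac{\mathcal W_t(\chi_-)+\mathcal W_t(\chi_+)}2-\max\mathcal W_t+\frac\lambda{32}(\chi_+-\chi_-)^2 .$$
The right-hand side is positive at $t=t_R$, and hence near it.

Finally, the conditions at $t_R$ give
$$\Sigma(\chi_\pm)=\Sigma(\chi_\mp)+\Sigma'(\chi_\mp)(\chi_\pm-\chi_\mp)+\frac\lambda8(\chi_+-\chi_-)^2 .$$
Each of the two points on the graph of $\Sigma$ thus lies strictly above the tangent at the other. It follows that each lies strictly below some chord of $\Sigma$. By (i), for $t$ near $t_R$ and small $\alpha$, every equilibrium value $x$ has $S(x)$ strictly below a chord of $S$. Such an $x$ maximizes $S(x)+\beta'x/2$ for no $\beta'$. ∎

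**Remark 4.** Solving (6.5) by hand gives $t_R\approx2.6$ as $\lambda\to0$, in agreement with the classical prediction of [2]. For $\lambda=1$ it gives $t_R\approx5.5$. These approximate values play no role in the proofs.

## 7 Conclusions

Formula (4.3) gives the pressure of the relativistic network, and of every admissible dense network, at all loads and noise levels. The equations of [5] describe its restriction to Dirac masses. Their ergodicity surface is exact for concave $\mathcal F$, and can fail for convex $\mathcal F$. Theorem 3 shows that the classical pressure alone does not determine the solution through an effective temperature, because the relativistic network stabilizes states that lie below the concave envelope of the entropy.

We have not treated cost functions that favor $X<\alpha$, nor the storage capacity of metastable states. The shape of the optimal measure $\zeta$ outside the ergodic region is also left open.

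## Appendix A. Comparison of Boolean and Gaussian patterns

*Proof of Lemma 4.* We interpolate as in [16], bounding all error terms under one Gibbs measure as in [8]. Let
$$\mathcal H=Nf(\sigma,Y_\varepsilon),\qquad z_\mu=(\Xi\sigma)_\mu/N,$$
and let $\partial$ be the derivative in the entry $\Xi_{\mu i}$. Put $d_\mu=|\partial\mathcal H|=|\partial_yf|\,|w_\varepsilon'(z_\mu)|$, which does not depend on $i$.

The cutoff satisfies
$$|w_\varepsilon'|\le C\varepsilon,\qquad(w_\varepsilon')^2\le Cw_\varepsilon,\qquad|w_\varepsilon''|\le C,\qquad|w_\varepsilon'''|\le C/\varepsilon .$$
Since $\partial_yf=0$ for $y\ge L$, we have for all $\sigma$ and $\Xi$
$$d_\mu\le C\varepsilon,\qquad\sum_\mu d_\mu^2\le C,\qquad|\partial^2\mathcal H|\le\frac CN,\qquad|\partial^3\mathcal H|\le\frac C{\varepsilon N^2}.\tag{A.1}$$

Changing one entry by at most $2$ therefore multiplies the Gibbs weights by bounded factors, and changes $d_\mu$ by at most $C/N$. Write $\sup$ for the supremum over such changes of the entry $(\mu,i)$, and $\langle\cdot\rangle$ for the Gibbs average at the unchanged matrix. The cumulant formula for the derivatives of $NU$ gives
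$$N\sup|\partial U|\le C\Big(\langle d_\mu\rangle+\frac1N\Big),\qquad N\sup|\partial^3U|\le C\Big(\frac1{\varepsilon N^2}+\frac{\langle d_\mu\rangle}N+\langle d_\mu^3\rangle\Big).\tag{A.2}$$

Let $\Xi_\theta=\sqrt\theta\,\xi+\sqrt{1-\theta}\,G$. Then
$$\frac d{d\theta}\mathbb EU(\Xi_\theta)=\frac12\sum_{\mu,i}\mathbb E\Big[\Big(\frac{\xi_i^\mu}{\sqrt\theta}-\frac{G_{\mu i}}{\sqrt{1-\theta}}\Big)\partial U\Big].$$
By integration by parts, the Gaussian term equals $\mathbb E\,\partial^2U$. After averaging over $\xi_i^\mu$, the Boolean term is the mean of $\partial^2U$ along the segment joining the two possible values of the entry. The two terms differ by at most $2\,\mathbb E\sup|\partial^3U|$.

By (A.1), $\sum_\mu d_\mu\le C\sqrt N$ and $\sum_\mu d_\mu^3\le C\varepsilon$. Summing (A.2) over $\mu$ and $i$ gives
$$\Big|\frac d{d\theta}\mathbb EU(\Xi_\theta)\Big|\le C\Big(\frac1{\varepsilon N}+\frac1{\sqrt N}+\varepsilon\Big),$$
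which proves the comparison of the means.

The first bound in (A.2), with (A.1), gives $\sum_{\mu,i}\sup|\partial U|^2\le C/N$ at every matrix. Concentration follows from the logarithmic Sobolev inequalities on the discrete cube and in Gaussian space [17, Chapter 5]. ∎
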